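\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathfrak P}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Arbitrary powers in the finite classical groups]{Generating functions and asymptotics for arbitrary powers in the finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every integer $M\geq2$ and every prime power $q$, we classify the $M^{th}$ powers in the general linear, unitary, symplectic and orthogonal groups over $\F_q$, and obtain their generating functions. We also count the $M^{th}$ powers among all $n\times n$ matrices. In rank $n$ the proportion of $M^{th}$ powers is $Cn^{\delta-1}(1+O(n^{-\eta}))$, uniformly in $q$, with an explicit rational $\delta\in[1/M,1]$. This asymptotic formula extends to all classical simple groups.
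\end{abstract}
\maketitle

\section{Introduction}

For a finite group $G$, put $G^M=\{x^M\mid x\in G\}$ and $\PP(G)=|G^M|/|G|$. Kundu and Singh~\cite{KS} enumerated the $M^{th}$ powers in $\GL(n,q)$ by generating functions. They treated regular and regular semisimple elements when $(q,M)=1$. They treated semisimple and arbitrary elements when $M$ is a prime power coprime to $q$, and when $M$ is the characteristic. This leaves open, for instance, the number of sixth powers, and the number of fourth powers in characteristic $2$.

In this article we remove every restriction on $M$ and $q$, and we do so for the unitary, symplectic and orthogonal groups as well. We then determine how $\PP(G)$ behaves as the rank grows.

\subsection{Motivation}
The model for such results is the symmetric group. Blum~\cite{Bl} counted the squares in $S_n$, and Pouyanne~\cite{Po} proved that $\PP(S_n)$ is asymptotic to a constant times $n^{\varphi(M)/M-1}$.

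For matrices, criteria for the existence of roots go back at least to Otero~\cite{Ot}, and Miller~\cite{Mi} counted squares in characteristic $2$. After~\cite{KS}, Panja and Singh~\cite{PS1,PS2} considered the symplectic, orthogonal and unitary groups. They enumerated the powers among special kinds of elements (regular semisimple, semisimple, cyclic, regular) when $(q,M)=1$. Their survey~\cite[Section 2]{PS3} poses two problems that we address: to find the generating functions for all $M^{th}$ powers in all classical groups, and to find the limiting proportions as $n\to\infty$. The other limit, $q\to\infty$ in fixed rank, was found by Kulshrestha, Kundu and Singh~\cite{KKS}.

A second motivation comes from word maps on simple groups. Larsen and Shalev~\cite{LaS} gave lower bounds of order $1/n$ for the density of the image of a word in rank $n$, outside types $A$ and ${}^2A$. For power words in those two types, Galt, Kulshrestha, Singh and Vdovin~\cite{GKSV} obtained $(\log n)/n$. We find the true order for power words in every classical type. In particular the best bound valid for all $q$ has order $n^{1/M-1}$.

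\subsection{Organisation of the paper}
Section~\ref{cycle} fixes notation. Section~\ref{index} attaches to each irreducible polynomial an index, which replaces the case distinctions of~\cite{KS}. The powers in the linear and unitary groups are classified in Theorem~\ref{criterion} and counted in Theorem~\ref{main}. Corollary~\ref{matrices} includes singular matrices, as asked for $M=2$ by Stanley~\cite[Chapter 1, Exercise 180]{St}. Section~\ref{exact} finds the exact range of $n$ in which the proportion equals the limit of~\cite{KKS}.

Section~\ref{SpO} treats the symplectic and orthogonal groups, including the case where $q$ and $M$ are both even. Its key step is that a unipotent element with an $M^{th}$ root of $p$-power order over $\overline{\F}_q$ has one over $\F_q$, where $p$ is the characteristic. The asymptotic formulae are Theorems~\ref{asym} and~\ref{simple}. For $\mathrm{SL}$, $\mathrm{SU}$, the groups $\Omega$ with $q$ odd, and the quotients by centres, we obtain asymptotic formulae but not exact generating functions.

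\section{Cycle index in $\GL(n,\pm q)$}\label{cycle}

Let $p$ be the characteristic of $\F_q$. Write
\[M=Pm,\qquad P\text{ a power of }p,\quad p\nmid m.\]
We allow $M=1$ until Section~\ref{asymptotics}. Let $Q\in\{q,-q\}$, and let $\GL(n,-q)$ denote the unitary group $\mathrm U(n,q)\leq\GL(n,q^2)$. The group
$T_d=\{\alpha\in\overline{\F}_q^{\,*}\mid\alpha^{Q^d}=\alpha\}$
is cyclic of order $|Q^d-1|$. Let $\Phi$ be the set of orbits of $\alpha\mapsto\alpha^Q$ on $\overline{\F}_q^{\,*}$. The \emph{degree} of an orbit, and of each of its elements, is the size of the orbit. For $Q=q$ the orbits are the sets of roots of the monic irreducible polynomials other than $x$.

For a partition $\lambda$, let $\lambda'$ be its transpose and $m_i(\lambda)$ the multiplicity of the part $i$. We write $k*\lambda$ for the union of $k$ copies of $\lambda$. If $\pm x$ is a prime power, put
\[c_\lambda(x)=|x|^{\sum_i(\lambda_i')^2}\prod_{i\geq1}\prod_{j=1}^{m_i(\lambda)}(1-x^{-j}).\]

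For $g\in\GL(n,Q)$ and $f\in\Phi$, let $\lambda_f$ be the Jordan type of $g$ at any eigenvalue in $f$. This gives a bijection from the conjugacy classes to the families $(\lambda_f)$ with $\sum_f\deg(f)|\lambda_f|=n$, and the centralizer of $g$ has order $\prod_fc_{\lambda_f}(Q^{\deg f})$ (see~\cite{Wa,Fu}). Hence, for a set of elements defined by separate conditions on each $\lambda_f$, the generating function of its proportion is the product over $f$ of the series
\begin{equation}\label{local}
\sum_{\lambda\text{ allowed at }f}\frac{u^{|\lambda|\deg f}}{c_\lambda(Q^{\deg f})}.
\end{equation}
To count classes, omit the denominators.

The group $\GL(j,x)$ has $|x|^{j(j-1)}$ unipotent elements, by Steinberg's theorem. With Euler's identity this gives
\begin{equation}\label{euler}
E(x,z):=\sum_\lambda\frac{z^{|\lambda|}}{c_\lambda(x)}
=\sum_{j\geq0}\frac{|x|^{-j}z^j}{\prod_{i=1}^j(1-x^{-i})}
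=\exp\sum_{j\geq1}\frac{z^j}{j\,|x^j-1|}.
\end{equation}
The coefficient of $z^j$ is at most $4|x|^{-j}$.

\section{The index of a polynomial and a map on partitions}\label{index}

For $e$ coprime to $q$, let $m(e)$ be the largest divisor of $m$ all of whose prime factors divide $e$. Let $\ord_e$ denote multiplicative order modulo $e$.

\begin{definition}
Let $f\in\Phi$ consist of elements of order $e$, so that $\deg f=\ord_e(Q)$. The \emph{index} of $f$, and of its elements, is
\[k(f)=\ord_{e\,m(e)}(Q)/\ord_e(Q).\]
\end{definition}

For $Q=q$ and $P=1$ the next lemma also follows from Butler's theorem~\cite{Bu}. It shows that the M-power polynomials of~\cite{KS} are those of index $1$.

\begin{lemma}\label{roots}
Let $\alpha$ have degree $d$ and index $k$. Then $k\mid m$. Every $M^{th}$ root of $\alpha$ has degree divisible by $dk$, and some root has degree exactly $dk$. Consequently $\alpha\in T_n^M$ if and only if $dk\mid n$.
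\end{lemma}
\begin{proof}
Let $e$ be the order of $\alpha$. The integer $k$ is the order of $Q^d$ in the kernel of $(\mathbb Z/e\,m(e))^\times\to(\mathbb Z/e)^\times$. This kernel has order $m(e)$, so $k\mid m$.

Let $\beta^M=\alpha$, with $\beta$ of order $b$. Then $e=b/(b,m)$, so $v_r(b)=v_r(e)+v_r(m)$ for every prime $r\mid e$. Thus $\beta=\beta'\beta''$, where $\beta'$ has order $e\,m(e)$ and $\beta''$ has order coprime to $e$. The degree $\ord_b(Q)$ of $\beta$ is therefore a multiple of $dk$. Moreover $\beta''^M=1$, so $\beta'$ is a root of $\alpha$ of degree $dk$.
\end{proof}

Let $N_k(Q,d)$ be the number of $f\in\Phi$ of degree $d$ and index $k$.

\begin{proposition}\label{count}
With $\mu$ the M\"obius function,
\[N_k(Q,d)=\frac1d\sum_{s\mid d}\sum_{j\mid k}\mu(d/s)\,\mu(k/j)\,
\gcd\Big(Q^s-1,\ \frac{Q^{dj}-1}{(M,Q^{dj}-1)}\Big).\]
\end{proposition}
\begin{proof}
The gcd is $|T_s\cap T_{dj}^M|$. Summing over $s$ counts the elements of $T_{dj}^M$ of degree exactly $d$. By Lemma~\ref{roots} these are the elements of degree $d$ whose index divides $j$. Now invert over $j$.
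\end{proof}

For $L\geq1$, let $\Theta_L(\pi)$ be the Jordan type of $N^L$, where $N$ is nilpotent of type $\pi$. Thus a part $aL+r$ with $0\leq r<L$ is replaced by $r$ parts $a+1$ and $L-r$ parts $a$. The map $\Theta_L$ commutes with unions, so its image $\mathcal D_L$ is closed under unions. The following description is essentially known; see~\cite{Ps}, and~\cite[Section 10]{KS} for prime $L$.

\begin{lemma}\label{theta}
A partition $\nu$ lies in $\mathcal D_L$ if and only if each open interval $((j-1)L,jL)$ contains at most one part of $\nu'$, counted with multiplicity. Hence
\[\theta_L(z):=\sum_{\nu\in\mathcal D_L}z^{|\nu|}=\prod_{j\geq1}\frac{1+z^{jL-1}+\dots+z^{jL-(L-1)}}{1-z^{jL}}.\]
\end{lemma}
\begin{proof}
Comparing dimensions of kernels, $\nu=\Theta_L(\pi)$ means that $\nu_i'=\pi'_{(i-1)L+1}+\dots+\pi'_{iL}$ for all $i$. This implies
\[\lfloor\nu_i'/L\rfloor\geq\pi'_{iL}\geq\pi'_{iL+1}\geq\lceil\nu'_{i+1}/L\rceil.\]
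Conversely, suppose $\lfloor\nu_i'/L\rfloor\geq\lceil\nu'_{i+1}/L\rceil$ for all $i$. Splitting each $\nu_i'$ into $L$ nearly equal summands gives a suitable $\pi'$. The inequality fails exactly when $\nu_i'$ and $\nu'_{i+1}$ lie in the same open interval.
\end{proof}

\section{$M^{th}$ powers in $\GL(n,\pm q)$}

\begin{theorem}\label{criterion}
Let $M$ and $q$ be arbitrary. An element of $\GL(n,Q)$ with data $(\lambda_f)$ is an $M^{th}$ power if and only if, for every $f$,
\[\lambda_f=k(f)*\nu\quad\text{for some }\nu\in\mathcal D_P.\]
\end{theorem}
\begin{proof}
Let $h$ have data $(\pi_\phi)$. On a generalized eigenspace write $h=\beta(1+N)$. Since $p\nmid m$, we have $(1+N)^m=1+N_1$ with $N_1$ of the same Jordan type as $N$. So $h^M=\beta^M(1+N_1^P)$ there. If the $M^{th}$ power map sends the orbit $\phi$ onto $f$, each element of $f$ has $\deg\phi/\deg f$ preimages in $\phi$. Hence the data of $h^M$ are
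\[\lambda_f=\bigcup_{\phi^M=f}\frac{\deg\phi}{\deg f}*\Theta_P(\pi_\phi).\]
Each ratio of degrees is a multiple of $k(f)$ by Lemma~\ref{roots}, and $\mathcal D_P$ is closed under unions. This proves necessity.

Conversely, let $\lambda_f=k(f)*\Theta_P(\pi^f)$. For each $f$, choose an orbit $\phi$ with $\phi^M=f$ and $\deg\phi=k(f)\deg f$, and attach $\pi^f$ to it. These data define $h\in\GL(n,Q)$ with $h^M$ in the required class.
\end{proof}

\begin{example}
The condition cannot be checked one prime at a time. Let $g\in\GL(6,3)$ have the single eigenvalue $-1$ and Jordan type $(2,2,1,1)=2*(2,1)$. For $M=2$ and $M=6$ the index of $-1$ is $2$. Since $(2,2,1,1)\in\mathcal D_3$ but $(2,1)\notin\mathcal D_3$, the element $g$ is a square and a cube, but not a sixth power.
\end{example}

\section{Generating functions for arbitrary $M$ and $q$}

Put
\[B_{L,k}(x,z)=\sum_{\nu\in\mathcal D_L}\frac{z^{k|\nu|}}{c_{k*\nu}(x)}.\]
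Let $c(n,Q,M)$ be the number of conjugacy classes in $\GL(n,Q)^M$.

\begin{theorem}\label{main}
For every $M$ and every $Q=\pm q$,
\begin{align*}
F(u):=\sum_{n\geq0}\PP(\GL(n,Q))u^n&=\prod_{d\geq1}\prod_{k\mid m}B_{P,k}(Q^d,u^d)^{N_k(Q,d)},\\
\sum_{n\geq0}c(n,Q,M)u^n&=\prod_{d\geq1}\prod_{k\mid m}\theta_P(u^{dk})^{N_k(Q,d)}.
\end{align*}
For $M^{th}$ powers of a special kind, replace $B_{P,k}(x,z)$ and $\theta_P(z^k)$ by the following series. In the last two rows, omit the factors with $k>1$.
\[\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c}
&\text{elements}&\text{classes}\\\hline
\text{semisimple}&\sum_{j\geq0}z^{kj}/|\GL(kj,x)|&(1-z^k)^{-1}\\
\text{regular semisimple}&1+z/|x-1|&1+z\\
\text{regular, }P=1&1+\sum_{j\geq1}z^j/(|x|^{j-1}|x-1|)&(1-z)^{-1}
\end{array}\]
If $P>1$, every regular $M^{th}$ power is semisimple.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{criterion} and~\eqref{local}. An element is semisimple when each $\lambda_f$ has the form $(1^j)$, and regular when each $\lambda_f$ has at most one part. We always have $(1^j)\in\mathcal D_P$. A one-part partition $(j)$ lies in $k*\mathcal D_P$ exactly when $k=1$ and either $P=1$ or $j=1$.
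\end{proof}

\begin{corollary}\label{matrices}
Let $\Mat(n,q)^M$ be the set of $M^{th}$ powers of $n\times n$ matrices over $\F_q$. With $Q=q$,
\[\sum_{n\geq0}\frac{|\Mat(n,q)^M|}{|\GL(n,q)|}u^n=B_{M,1}(q,u)F(u).\]
\end{corollary}
\begin{proof}
A root of a matrix preserves its decomposition into nilpotent and invertible parts. The nilpotent part, of type $\nu$, has a root if and only if $\nu\in\mathcal D_M$. Its centralizer in the general linear group has order $c_\nu(q)$.
\end{proof}

\section{Exact values in small dimension}\label{exact}

Define
\[Z(u)=\sum_{n\geq0}\rho_nu^n=\exp\sum_{d\geq1}\frac{u^d}{d\,(M,Q^d-1)}.\]
Then $\rho_n=\sum_{\lambda\vdash n}\prod_i\big(m_i!\,i^{m_i}(M,Q^i-1)^{m_i}\big)^{-1}$, where $m_i=m_i(\lambda)$. This is the main term as $q\to\infty$ found in~\cite{KKS}.

\begin{theorem}\label{factor}
For all $M$ and $Q$,
\begin{equation}\label{ZH}
F(u)=Z(u)\prod_{d\geq1}\prod_{k\mid m}\left(\frac{B_{P,k}(Q^d,u^d)}{E(Q^{dk},u^{dk})^{1/k}}\right)^{N_k(Q,d)}.
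\end{equation}
Suppose that $M\geq2$ and $(q,M)=1$, and let $n_0$ be the least value of $k(f)\deg f$ with $k(f)>1$. Then $\PP(\GL(n,Q))=\rho_n$ for $n<n_0$, while $\PP(\GL(n_0,Q))<\rho_{n_0}$.
\end{theorem}
\begin{proof}
By~\eqref{euler}, the logarithm of the product of the denominators is
\[\sum_{n\geq1}\frac{u^n}{n|T_n|}\sum_{f:\ k(f)\deg f\,\mid\,n}\deg f.\]
By Lemma~\ref{roots} the inner sum is $|T_n^M|$. So this logarithm is $\log Z(u)$, which proves~\eqref{ZH}.

Now let $P=1$. The number $n_0$ exists: for a prime $r\mid M$ and $t=\ord_r(Q)$, a generator of the Sylow $r$-subgroup of $T_t$ has degree $t$ and index greater than $1$. The quotients in~\eqref{ZH} with $k=1$ equal $1$. Those with $k>1$ begin
\[1+\Big(\frac1{|\GL(k,x)|}-\frac1{k|x^k-1|}\Big)u^{dk}+\cdots,\qquad x=Q^d.\]
The bracket is negative, because $|\GL(k,x)|\geq|x|^{k(k-1)/2}|x^k-1|$ and $|x|^{k(k-1)/2}>k$. The only exception to the last inequality is $k=|x|=2$, and it is excluded by $p\nmid k$.
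\end{proof}

For prime $M$ we have $n_0=M\ord_M(Q)$. So the range in~\cite[Theorem 9.3]{KS} is sharp.

\begin{example}
For odd $q$ and $M=2$,
\[\PP(\GL(2,q))=\frac38+\frac{q-1}2\Big(\frac1{|\GL(2,q)|}-\frac1{2(q^2-1)}\Big).\]
This gives the $16$ squares of $\GL(2,3)$. The formula in Corollary~9.4 of the arXiv version of~\cite{KS} gives $\frac18+O(1/q)$ here, and should be replaced by~\eqref{ZH}.
\end{example}

\section{$M^{th}$ powers in the symplectic and orthogonal groups}\label{SpO}

Let $V$ be a non-degenerate symplectic or quadratic space over $\F_q$, with bilinear form $b$. For even $q$ we take $\dim V$ even, since $\Or(2n+1,q)\cong\Sp(2n,q)$ in that case. Let $I(V)$ be the isometry group, and $I^\circ(V)$ the group of rational points of the identity component. For a quadratic space, $I^\circ(V)$ is $\SO(V)$ if $q$ is odd and $\Omega(V)$ if $q$ is even. A bar denotes extension of scalars to $\overline{\F}_q$.

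\subsection{Eigenvalues other than $\pm1$}
Let $\Psi$ be the set of orbits on $\overline{\F}_q^{\,*}\setminus\{\pm1\}$ of the group generated by $\alpha\mapsto\alpha^q$ and $\alpha\mapsto\alpha^{-1}$. For $f\in\Psi$ with elements of order $e\geq3$, let $d$ be the least positive integer with $q^d\equiv\sigma\pmod e$ for some $\sigma=\pm1$. We call $d$ the degree of $f$, and put $k(f)=\ord_{e\,m(e)}(\sigma q^d)$. This is the index of the elements of $f$ for the parameter $Q=\sigma q^d$. There are $\varphi(e)/2d$ orbits for each $e$.

We recall the primary decomposition~\cite{Wa,Fu}. For $g\in I(V)$, the space $V$ is the orthogonal sum of subspaces $V_f$ and a subspace $Y$ on which $g$ has only eigenvalues $\pm1$. Write $\dim V_f=2dn_f$. The centralizer on $V_f$ of the semisimple part of $g$ is $\GL(n_f,\sigma q^d)\leq I^\circ(V_f)$. In this group $g|_{V_f}$ has a single eigenvalue, which lies in $f$, and a Jordan type $\lambda_f\vdash n_f$. The partition $\lambda_f$ is arbitrary and determines $(V_f,g)$ up to isometry. In the quadratic case $V_f$ has Witt type $\sigma^{n_f}$.

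\begin{lemma}\label{reduce}
The element $g$ lies in $I(V)^M$ if and only if $g|_Y\in I(Y)^M$ and $\lambda_f\in k(f)*\mathcal D_P$ for all $f\in\Psi$. The same holds with $I^\circ$ in place of $I$.
\end{lemma}
\begin{proof}
A root of $g$ commutes with the semisimple part of $g$. So it preserves the decomposition and acts on $V_f$ as an element of $\GL(n_f,\sigma q^d)$. Apply Theorem~\ref{criterion} to that group.
\end{proof}

\subsection{The eigenvalues $\pm1$}
A root also preserves the generalized eigenspaces for $1$ and $-1$, so we treat these separately. Let $v$ be a unipotent isometry of Jordan type $\lambda$, and put $X=v-1$. The form $b(X^{i-1}x,y)$ on $\ker X^i$, taken modulo its radical, is a non-degenerate form $b_i$ of dimension $m_i(\lambda)$. Let
\[S=S(v)=\{i\mid b_i\text{ is not alternating}\}.\]
Call $i$ \emph{free} if it is odd, when $V$ is quadratic and $p\neq2$, and if it is even, in all other cases. Call $(\lambda,S)$ \emph{admissible} if
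\begin{itemize}
\item $S$ is a set of free sizes occurring in $\lambda$, and consists of all of them when $p\neq2$;
\item $m_i(\lambda)$ is even for $i\notin S$.
\end{itemize}
We use the following standard facts; see~\cite{He,LS,Wa} and~\cite[Section 2]{FST}.

\begin{enumerate}
\item[(a)] The unipotent classes of $I(\bar V)$ correspond bijectively to the admissible pairs with $|\lambda|=\dim V$. Each is an orthogonal sum of modules $V(n)$, with pair $((n),\{n\})$, and $W(n)$, with pair $((n,n),\emptyset)$.
\item[(b)] Over $\F_q$, the space $V$ is an orthogonal sum of $v$-invariant subspaces, each with Jordan blocks of a single size. Orthogonal decompositions of the $b_i$ lift to $v$-invariant orthogonal decompositions of $V$. For odd $p$, the isometry classes of the $b_i$ determine $(V,v)$.
\item[(c)] Let $C$ be the centralizer of $v$ in $I(\bar V)$. For odd $p$, the determinants on the spaces of the $b_i$ with $i\in S$ identify $C/C^\circ$ with $\{\pm1\}^S$.
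\item[(d)] Let $p=2$ and let $V$ be quadratic. Call $v$ \emph{exceptional} if all its blocks have even size and $S=\emptyset$. In that case $C$ is connected. Otherwise $C$ is not contained in the identity component of $I(\bar V)$. If all block sizes lie in a set $\{a,a+1\}$, then $|C/C^\circ|\leq2$. Also, $v\in\Omega(V)$ if and only if $v$ has an even number of blocks.
\item[(e)] For $p=2$, each symplectic isometry preserves a quadratic form over $\F_q$ with polar form $b$.
\end{enumerate}

We first find the pair of $v^P$. Its partition is $\Theta_P(\lambda)$, which settles the case of odd $p$. For $p=2$ we claim that
\begin{equation}\label{Spower}
S(v^P)=\{i\text{ even}\mid Pi\in S(v)\}
\end{equation}
(compare~\cite{Ko}). Let $\psi$ be a $v$-invariant quadratic form with polar form $b$. Let $i$ be even, $x\in\ker X^i$ and $y=X^{i/2-1}x$. The adjoint of $X$ is $v^{-1}X$, and $v$ fixes $X^{i-1}x$. Therefore
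\[\psi(X^{i/2}x)=\psi(vy+y)=b(Xy,y)=b(X^{i-1}x,x).\]
So $i\in S(v)$ if and only if $\psi$ does not vanish on $X^{i/2}\ker X^i$. Since $v^P-1=X^P$, this proves~\eqref{Spower}.

\begin{proposition}\label{unip}
A unipotent $v\in I(V)$ is an $M^{th}$ power in $I(V)$ if and only if there is an admissible pair $(\pi,R)$ such that $\lambda=\Theta_P(\pi)$ and, when $p=2$, $S=\{i\text{ even}\mid Pi\in R\}$. The same holds in $I^\circ(V)$, with the added condition that $\pi$ has an even number of parts when $p=2$ and $V$ is quadratic.
\end{proposition}
\begin{proof}
Taking unipotent parts and using $p\nmid m$, we see that $v$ is an $M^{th}$ power if and only if it is the $P^{th}$ power of a unipotent element. This proves necessity. For sufficiency we may assume, by (e), that $V$ is quadratic when $p=2$. By (a), there is a unipotent $y\in I(\bar V)$ with pair $(\pi,R)$ and $y^P=v$. We show that a suitable such root descends to $\F_q$.

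\textbf{Step 1: choice of the root.} Decompose $\bar V$ under $y$ into modules $V(n)$ and $W(n)$, and make the following replacements.
\begin{itemize}
\item If $p$ is odd and $P\nmid n$, replace $W(n)$ by $V(n+1)\perp V(n-1)$, where $V(0)=0$.
\item If $p=2$, $n$ is even and $2P\nmid n$, replace $W(n)$ by $V(n)\perp V(n)$.
\end{itemize}
By the definition of $\Theta_P$ and~\eqref{Spower}, the class of $y^P$ does not change. For $p=2$, neither does the number of blocks of $y$. After conjugating we again have $y^P=v$. Let $\bar V=R_1\perp R_2\perp\cdots$ be the new decomposition.

\textbf{Step 2: component groups.} Let $C$ and $D\leq C$ be the centralizers of $v$ and $y$ in $I(R_j)$. We claim that $C=C^\circ D$. The block sizes of $v$ on $R_j$ lie in a set $\{a,a+1\}$.

Let $p$ be odd. If $R_j=W(n)$, then $P\mid n$ and $n/P$ is not free, so $C$ is connected by (c). If $R_j=V(n)$, at most one free size $i$ occurs in $v$. Its multiplicity $P-|n-iP|$ is odd, because $n\equiv iP\pmod2$. By (c), $-1\in D$ generates $C/C^\circ$.

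Let $p=2$. If $R_j=W(n)$ with $2P\mid n$, then $v|_{R_j}$ is exceptional and $C$ is connected. In all other cases $y|_{R_j}$ is not exceptional. By (d), $D$ then contains an element outside $C^\circ$, and $|C/C^\circ|\leq2$. This proves the claim.

\textbf{Step 3: descent.} The subspaces $R_j$ split each $\bar b_i$ into pieces, each with a dimension and each alternating or not. The form $b_i$ has a splitting with the same data over $\F_q$. This is clear if $b_i$ is alternating or $p$ is odd. Otherwise it holds because, over a finite field of characteristic $2$, a non-degenerate symmetric form that is not alternating is determined by its dimension. By (a) and (b), $V=U_1\perp U_2\perp\cdots$ over $\F_q$, with $(\bar U_j,v)\cong(R_j,v)$.

Consider the $P^{th}$ roots of $v|_{U_j}$ in $I(\bar U_j)$ that have the same pair as $y|_{R_j}$. They form a non-empty Frobenius-stable set. By (a) it is a single orbit of the centralizer of $v|_{U_j}$, and by Step 2 it is a single orbit of the identity component of that centralizer. By the Lang--Steinberg theorem it has a rational point. The orthogonal sum of these points is a unipotent root of $v$ in $I(V)$ with the same Jordan type as $y$. It lies in $I^\circ(V)$ under the stated condition.
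\end{proof}

\begin{proposition}\label{minus}
Let $q$ be odd and let $v\in I(V)$ be unipotent of type $\lambda$.
\begin{enumerate}
\item If $M$ is odd, then $-v$ is an $M^{th}$ power in $I(V)$ if and only if $v$ is.
\item If $2^a\,\|\,M$ with $a\geq1$, let $d$ and $\sigma$ be attached to the order $e=2^{a+1}$. Then $-v$ is an $M^{th}$ power in $I(V)$ if and only if $\lambda\in2d*\mathcal D_P$ and $b_i$ has Witt type $\sigma^{m_i(\lambda)/2d}$ for all $i\in S$.
\end{enumerate}
If $-v\in I^\circ(V)$ has a root in $I(V)$, it has one in $I^\circ(V)$.
\end{proposition}
\begin{proof}
Part (1) is clear. For (2), let $h^M=-v$. Let $t$ be the $2$-part of $h$ and $y$ its unipotent part. Then $y^M=v$ and $t^{2^a}=-1$, so all eigenvalues of $t$ have order $2^{a+1}$. The centralizer of $t$ is a product of groups $\GL(n_f,\sigma q^d)$ and contains $y$. Hence $\lambda\in2d*\mathcal D_P$. Also $t$ acts as an isometry of each $b_i$, with eigenvalues of order $2^{a+1}$. The primary decomposition for this action gives the Witt type.

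Conversely, let $\lambda=2d*\nu$ with $\nu\in\mathcal D_P$. Take a space $V'$ with $\GL(|\nu|,\sigma q^d)\leq I^\circ(V')$. In this subgroup choose a scalar $t$ of order $2^{a+1}$ and a unipotent $y$ with $y^M$ of type $\nu$. Then $(ty)^M=-y^M$. By the first paragraph, $y^M$ has the same forms $b_i$ as $v$, so $(V',y^M)\cong(V,v)$ by (b).

The root just constructed lies in $I^\circ(V)$. For odd $M$, any root has the same determinant as $-v$.
\end{proof}

\subsection{Generating functions}
For a space $Y$, let $a(Y)$ be the sum of $1/|C_{I(Y)}(g)|$ over the classes of $M^{th}$ powers $g\in I(Y)$ having only eigenvalues $\pm1$. Propositions~\ref{unip} and~\ref{minus} list these classes in terms of their combinatorial data. Their centralizer orders are given in~\cite{Wa} and, for $p=2$, in~\cite{LS,FST}.

Let $Y_{2j}$ be symplectic, and $Y_{2j+1}$ and $Y^\pm_{2j}$ quadratic, of the indicated dimension and type. Put
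\begin{gather*}
A_{\Sp}=\sum_ja(Y_{2j})u^j,\qquad A_{\rm odd}=\sum_ja(Y_{2j+1})u^j,\\
A_\pm=\sum_j\big(a(Y_{2j}^+)\pm a(Y_{2j}^-)\big)u^j,\\
\Pi_+=\prod_{f\in\Psi}B_{P,k(f)}(\sigma q^d,u^d),\qquad
\Pi_-=\prod_{f\in\Psi}B_{P,k(f)}(\sigma q^d,\sigma u^d).
\end{gather*}
In dimension $0$, type $+$ contributes $1$ and type $-$ contributes $0$.

\begin{theorem}\label{GFSpO}
For every $M$ and $q$,
\begin{align*}
\sum_n\PP(\Sp(2n,q))u^n&=A_{\Sp}\Pi_+,\\
\sum_n\PP(\Or(2n+1,q))u^n&=A_{\rm odd}\Pi_+\qquad(q\text{ odd}),\\
\sum_n\big(\PP(\Or^+(2n,q))\pm\PP(\Or^-(2n,q))\big)u^n&=A_\pm\Pi_\pm.
\end{align*}
The same identities hold for $|I^\circ(V)^M|/|I(V)|$, if $a(Y)$ is summed only over the classes in $I^\circ(Y)^M$.
\end{theorem}
\begin{proof}
The isometry class of $(V,g)$ is given by that of $(Y,g|_Y)$ together with the partitions $\lambda_f$. The centralizer order is $|C_{I(Y)}(g|_Y)|\prod_fc_{\lambda_f}(\sigma q^d)$. Sum the reciprocals over the classes in Lemma~\ref{reduce}.

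In the even-dimensional quadratic case, the type of $V$ is the type of $Y$ times $\prod_f\sigma^{|\lambda_f|}$. This gives both signs. In odd dimension, $V$ and the $\lambda_f$ determine $Y$ by Witt cancellation. The two possible spaces $Y$ of a given dimension differ by scaling, so they have the same $a(Y)$.
\end{proof}

\section{The proportion of $M^{th}$ powers in large rank}\label{asymptotics}

From now on $M\geq2$. All implied constants, and the exponent $\eta\in(0,1]$, depend only on $M$. Put
\[w_d=\frac1{(M,Q^d-1)}\qquad\text{or}\qquad w_d=\frac12\Big(\frac1{(M,q^d-1)}+\frac1{(M,q^d+1)}\Big),\]
the first for the linear and unitary groups and the second for the symplectic and orthogonal groups. This sequence has period dividing $\varphi(m)$. Let
\[\delta=\frac1{\varphi(m)}\sum_{d=1}^{\varphi(m)}w_d.\]
Then $1/M\leq\delta\leq1$, and $\delta=1$ exactly when $M$ is a power of $p$. For example, $\delta=1/2$ in all types when $M=2$ and $q$ is odd. For $\GL(n,q)$ with $M=6$ and $q\equiv5\pmod6$, we have $\delta=1/3$.

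\begin{lemma}\label{analytic}
Let $\Pi=\prod_fB_f$, with $O(q^d)$ indices $f$ of each degree $d$, where
\[B_f=1+\sum_{j\geq1}b_{f,j}u^{dj},\qquad|b_{f,j}|\leq4q^{-dj},\qquad
\sum_{\deg f=d}b_{f,1}=\frac{\omega_d}d+O(q^{-d/2}).\]
Suppose $(\omega_d)$ is a real periodic sequence taken from a finite set that depends only on $M$. Let $\kappa$ be the mean of $|\omega_d|$. Let $A$ be a series with $[u^j]A=O(2^{-j/3})$.
\begin{enumerate}
\item We have $[u^n]A\Pi=O(n^{\kappa-1})$. If $\omega=0$, then $[u^n]\Pi=O(q^{-n/3})$.
\item Suppose all $\omega_d>0$, the coefficients of $A$ and the $B_f$ are non-negative, and $A(0)\geq1/2$. Then $[u^n]A\Pi=Cn^{\kappa-1}(1+O(n^{-\eta}))$ with $C\asymp1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Pi=Z_\omega H$, where $Z_\omega=\exp\sum_d\omega_du^d/d$. Then
\[H=\exp\Big(\sum_d\Big(\sum_{\deg f=d}b_{f,1}-\frac{\omega_d}d\Big)u^d\Big)\prod_fB_f\,e^{-b_{f,1}u^{\deg f}}.\]
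For $|u|\leq q^{1/3}$, the exponent is $O(\sum_dq^{-d/6})$, and a factor of degree $d$ in the product is $1+O(q^{-4d/3})$. So $H$ is holomorphic and $O(1)$ on this disc, and $[u^j]H=O(q^{-j/3})$. In case (2) we also have $H(1)\gg1$, because $(1+b)e^{-b}\geq e^{-b^2/2}$ for $b\geq0$ and $\sum_fb_{f,1}^2=O(1)$.

Expand $\omega_d=\sum_\zeta\kappa_\zeta\zeta^d$, a finite sum over roots of unity. Then
\[Z_\omega=\prod_\zeta(1-\zeta u)^{-\kappa_\zeta},\qquad|\kappa_\zeta|\leq\kappa.\]
In case (2), $\kappa_1=\kappa$ and $|\kappa_\zeta|<\kappa$ for $\zeta\neq1$. Singularity analysis~\cite[Theorem VI.5]{FS} gives $[u^n]Z_\omega=O(n^{\kappa-1})$ in general. In case (2) it gives
\[[u^n]Z_\omega=Kn^{\kappa-1}(1+O(n^{-\eta})),\qquad K=\Gamma(\kappa)^{-1}\prod_{\zeta\neq1}(1-\zeta)^{-\kappa_\zeta}>0.\]
These estimates are uniform, since only finitely many $\omega$ occur. The coefficients of $AH$ are $O((j+1)2^{-j/3})$. Convolving with them proves both parts, with $C=KA(1)H(1)$.
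\end{proof}

\begin{theorem}\label{asym}
Let $G_n$ be one of the families $\GL(n,\pm q)$, $\Sp(2n,q)$, $\Or(2n+1,q)$ with $q$ odd, or $\Or^\pm(2n,q)$, or one of the corresponding families $I^\circ(V)$. Then
\[\PP(G_n)=C\,n^{\delta-1}\big(1+O(n^{-\eta})\big).\]
Here $C=\Gamma(\delta)^{-1}\lim_{u\to1^-}(1-u)^\delta\sum_n\PP(G_n)u^n$ lies between two positive constants that depend only on $M$.
\end{theorem}
\begin{proof}
By~\eqref{euler}, the factors in Theorems~\ref{main} and~\ref{GFSpO} satisfy $|b_{f,j}|\leq4q^{-dj}$.

For $\GL(n,Q)$, we have $b_{f,1}=1/|T_d|$ if $f\subset T_d^M$, and $b_{f,1}=0$ otherwise. All but $O(q^{d/2})$ elements of $T_d$ have degree $d$. So Lemma~\ref{analytic}(2) applies with $\omega=w$ and $A=1$.

Similarly, all but $O(q^{d/2})$ elements of the cyclic group of order $q^d-\sigma$ lie in orbits of $\Psi$ with invariants $d$ and $\sigma$, and these orbits have size $2d$. So $\Pi_+$ has $\omega=w$, and $\Pi_-$ has
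\[\omega_d=\frac12\Big(\frac1{(M,q^d-1)}-\frac1{(M,q^d+1)}\Big).\]
In the second case $|\omega_d|<w_d$. Thus $\Pi_-$ contributes only to the error term.

It remains to bound the series $A$. They are dominated coefficientwise by their versions $\tilde A_{\Sp},\tilde A_{\rm odd},\tilde A_+$ for $M=1$. The proportion of unipotent elements in $\Sp(2j,q)$ is $q^{2j^2}/|\Sp(2j,q)|\leq2q^{-j}$. Hence $[u^j]\tilde A_{\Sp}=O((j+1)q^{-j})$. For $M=1$, the left sides in Theorem~\ref{GFSpO} are $1/(1-u)$, $1/(1-u)$ and, for the plus sign, $(1+u)/(1-u)$. Therefore $\tilde A_{\rm odd}=\tilde A_{\Sp}$ and $\tilde A_+=(1+u)\tilde A_{\Sp}$. All the series thus satisfy the bound in Lemma~\ref{analytic}. Finally, $A_{\Sp}$, $A_{\rm odd}$ and $A_+$ have constant term at least $1/2$.

The formula for $C$ follows by summing the asymptotic formula against $u^n$.
\end{proof}

So $\PP(G_n)\to0$ unless $M$ is a power of $p$, and in that case the limit is positive. Taking $A=B_{M,1}(q,u)$ and using Corollary~\ref{matrices} also gives, for fixed $q$,
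\[\frac{|\Mat(n,q)^M|}{q^{n^2}}\sim C\,B_{M,1}(q,1)\prod_{i\geq1}(1-q^{-i})\cdot n^{\delta-1},\]
where $C$ is the constant for $\GL(n,q)$.

We now pass to the simple groups. Weighting a cycle index by characters, as we do below, follows Britnell~\cite{Br}.

\begin{theorem}\label{simple}
Let $G$ be $\SL(n,Q)$, $\Sp(2n,q)$, $\Omega(2n+1,q)$ with $q$ odd, or $\Omega^\pm(2n,q)$, and let $\mathcal Z$ be its group of scalars. Let $C$ be the constant of Theorem~\ref{asym} for $\GL(n,Q)$ in the first case, and for $I^\circ(V)$ otherwise. Then
\[\PP(G)=\gamma Cn^{\delta-1}(1+O(n^{-\eta})),\qquad
\PP(G/\mathcal Z)=\gamma\gamma'Cn^{\delta-1}(1+O(n^{-\eta})),\]
where $\gamma$ and $\gamma'$ are as follows.
\[\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c}
G&\gamma&\gamma'\\\hline
\SL(n,Q)&(M,Q-1)&(n,Q-1)\big/\big(n,\frac{Q-1}{(M,Q-1)}\big)\\
\Omega,\ q\text{ odd}&(M,2)&(M,|\mathcal Z|)\\
\Sp,\text{ or }\Omega\text{ with }q\text{ even}&1&(M,|\mathcal Z|)
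\end{array}\]
\end{theorem}
\begin{proof}
We may assume that $n$ is large. Note that $\PP(G/\mathcal Z)=|\mathcal ZG^M|/|G|$.

Call $f\in\Phi$ \emph{special} if its degree is coprime to $M$. Call $f\in\Psi$ special if $\sigma=-1$ and $d$ is even. Call an element \emph{generic} if $\lambda_f=(1)$ for some special $f$. The generating function for the non-generic $M^{th}$ powers is obtained by deleting the linear terms of the special factors. This strictly lowers the mean of $\omega$. By Lemma~\ref{analytic}(1), their proportion in $\GL(n,Q)$ or $I^\circ(V)$ is $O(n^{\delta-1-\eta})$.

\textbf{Case 1: $G=\SL(n,Q)$.} Let $\mathcal X$ be either the set of all $M^{th}$ powers in $\GL(n,Q)$ or the set of non-generic ones. For a character $\chi$ of $T_1$, weight the elements of $\mathcal X$ by $\chi\circ\det$. This replaces $u^d$ by $\chi(\prod_{\alpha\in f}\alpha)u^d$ in the factor for $f$.

If $\chi^M=1$, all the weights equal $1$. There are $(M,Q-1)$ such characters. Otherwise, $\chi$ composed with the surjective norm $T_d\to T_1$ is non-trivial on $T_d^M$, so Lemma~\ref{analytic} applies with $\omega=0$. Summing over $\chi$ gives
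\[\frac{|\mathcal X\cap G|}{|G|}=(M,Q-1)\frac{|\mathcal X|}{|\GL(n,Q)|}+O(q^{1-n/3}).\]

Let $g=h^M\in G$ be generic, with a special primary summand $V_f$ of dimension $d$. Since $(d,M)=1$ and $(\det h)^M=1$, there is $z\in T_1$ with $z^M=1$ and $z^d\det h=1$. Multiplying $h$ by $z$ on $V_f$ gives a root in $G$. This proves the formula for $\PP(G)$.

The set $\GL(n,Q)^M\cap G$ is stable under $\mathcal Z_0=\mathcal Z\cap T_1^M$. Suppose that $g$ is generic, $z\in\mathcal Z$, and both $g$ and $zg$ are $M^{th}$ powers. Taking determinants on $V_f$ gives $z^d\in T_1^M$, so $z\in\mathcal Z_0$. Hence the translates of the set of generic powers by coset representatives of $\mathcal Z_0$ are disjoint. Their number is $|\mathcal Z:\mathcal Z_0|=\gamma'\leq M$. This proves the formula for $\PP(G/\mathcal Z)$.

\textbf{Case 2: $G=\Omega$ with $q$ odd.} Let $\vartheta\colon\SO(V)\to\{\pm1\}$ be the spinor norm, whose kernel is $G$. It is multiplicative over orthogonal sums. On the cyclic maximal torus $\GL(1,\sigma q^d)$ of $\SO^\sigma(2d,q)$ it is the character of order $2$.

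If $M$ is odd, then $G^M=\SO(V)^M\cap G$. Weight the elements in Theorem~\ref{GFSpO} by $\vartheta$. Since $\vartheta$ is non-trivial on the $M^{th}$ powers of each such torus, both weighted products $\Pi_\pm$ have $\omega=0$. So, up to the error term, half of $\SO(V)^M$ lies in $G$, and $\gamma=1$.

If $M$ is even, then $\SO(V)^M\subseteq G$. For special $f$ we have $q^d+1\equiv2\pmod4$, so $-1$ is a non-square in the corresponding torus. If $g=h^M$ is generic, changing the sign of $h$ on $V_f$ changes $\vartheta(h)$ and preserves $h^M$. So $g\in G^M$, and $\gamma=2$.

\textbf{Case 3: the remaining assertions.} For $\Sp$, and for $\Omega$ with $q$ even, $\PP(G)$ is given by Theorem~\ref{asym}. It remains to treat $\mathcal Z=\{\pm1\}$ with $q$ odd. If $M$ is odd, then $-G^M=G^M$. If $M$ is even and $g$ is generic, then $g$ and $-g$ are not both $M^{th}$ powers, since otherwise $-1$ would be a square in the torus on $V_f$. So $\gamma'=(M,2)$.
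\end{proof}

\begin{corollary}
For each $M\geq2$ there are positive constants $c_1,c_2,n_1$ with the following property. Every finite classical simple group $G$ of rank $n\geq n_1$, over any finite field, satisfies
\[c_1n^{\delta-1}|G|\leq|G^M|\leq c_2n^{\delta-1}|G|.\]
In particular $|G^M|\geq c_1n^{1/M-1}|G|$, and the exponent $1/M-1$ is best possible.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{simple}, noting that $1\leq\gamma,\gamma'\leq M$ and $\delta\geq1/M$. For $\mathrm{PSL}(n+1,q)$ with $q\equiv1\pmod M$ we have $\delta=1/M$.
\end{proof}

\end{document}
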